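# The exact maximum of multi-particle statistical correlations, with applications to entanglement and N-particle teleportation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ursell-Mayer correlation coefficient of $n$ particles has been proposed as a criterion for maximum entanglement and as a guide to constructing teleportation channels. Such a criterion requires the largest value that the coefficient can take. In this article the coefficient is shown never to exceed the Euler zigzag number $E_{n-1}$ in modulus, for any state and any single-particle observables of norm at most one. The bound is attained for every even $n$ and for $n=3$, and it is sharp to within a factor $1-3/(2n)$ for all other $n$. For even $n$, the only pure qubit states which attain it are the GHZ states. The proof also gives tests for entanglement and for genuine multi-particle entanglement of mixed states which use only $n$-particle coefficients. Finally, the largest coefficient of a $2N$-qubit channel which teleports $N$ qubits perfectly is shown to be $N!\,e^{O(N)}$. Genuinely entangled channels which reach this order are constructed from $O(N)$ quantum gates.

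## I. INTRODUCTION

A shared Bell pair and two classical bits suffice to send an unknown qubit from Alice to Bob [1]. Several qubits can be sent through a product of Bell pairs [2], or through a genuinely entangled channel, which does not factorize across any division of its particles [3,4]. Kumar and Krishnan [5,6] proposed to grade such channels by the Ursell-Mayer coefficients of statistical mechanics, which are the joint cumulants of single-particle measurements. They constructed four-particle channels with coefficients $\pm1$, took this value to indicate maximum entanglement, and extended the construction to $2N$ particles. The coefficient vanishes on product states, so a non-zero value does prove that a pure state is genuinely entangled [7,8].

Three problems stand in the way of a quantitative criterion.

1. The maximum is not known. It is not $1$, since the coefficient of the Greenberger-Horne-Zeilinger (GHZ) state grows factorially with even $n$ [7,8]. The best general upper bounds that we know are those of Zhang [9]. They grow as $(n-1)!/r^n$, with $r=\ln 2$ in general, $r\approx1.146$ for outcomes of zero mean, and $r\approx1.317$ for symmetric distributions. They also apply to unbounded variables, but for spins they exceed the GHZ value by exponential factors. The extremal problem for binary random variables goes back to Bruno, Rota and Torney [10] and to Sturmfels and Zwiernik [11]. As we recall these papers, the value for even $n$ is conjectured there. We know of no earlier proof.

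2. Classical mixtures can have large coefficients. Tran *et al.* [8] left open whether these correlations reveal anything about the genuine entanglement of a mixed state.

3. It is not known how large a coefficient is compatible with perfect teleportation.

The article treats these problems in order.

(a) In section II the maximum is determined exactly for every even $n$, together with all cases of equality, and asymptotically for odd $n$. The correct rate is $r=\pi/2$, with no assumption on the state.

(b) In section III inequalities are derived for fully separable and for biseparable mixed states.

(c) In section IV the order of growth of the maximum is found for teleportation channels, and channels of that order are given with their gates.

## II. THE MAXIMUM OF THE $n$-PARTICLE CORRELATION COEFFICIENT

Let $n\ge2$, and let $A_i$ be a Hermitian operator on particle $i$ with $\|A_i\|\le1$. The state may be pure or mixed, and the particles may have any dimension. The correlation coefficient is

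$$
C=\partial_1\cdots\partial_n\ln\big\langle e^{\sum_i z_iA_i}\big\rangle\Big|_{z=0}
=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{S\in\mathcal P}\Big\langle\prod_{i\in S}A_i\Big\rangle , \tag{1}
$$

where $\partial_i=\partial/\partial z_i$ and $\mathcal P$ runs over the partitions of $\{1,\dots,n\}$. For Pauli matrices $A_i=\sigma^i_{\alpha_i}$ we write $C_{\alpha_1\dots\alpha_n}$. These are the coefficients of Ref. [5]. We abbreviate $C_{z\dots z}$ and $C_{x\dots x}$ to $C_z$ and $C_x$.

Let $M_n$ be the supremum of $|C|$. The averages in Eq. 1 are unchanged if the outcomes $a_i\in[-1,1]$ are replaced by conditionally independent signs with means $a_i$. Every distribution on $\{\pm1\}^n$ arises from $\sigma_z$ measurements on a pure state, and these distributions form a compact set. Hence $M_n$ is attained by a pure state of $n$ qubits.

The Euler zigzag numbers $E_0,E_1,\ldots=1,1,1,2,5,16,61,272,\dots$ are defined by $\sum_m E_mt^m/m!=\sec t+\tan t$ and count alternating permutations. We use the classical formulas [12]

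$$
E_{m+1}=E_m+\frac12\sum_{k=1}^{m-1}\binom mk E_kE_{m-k}\qquad(m\ge1), \tag{2}
$$

$$
E_{n-1}=2\,(n-1)!\Big(\frac2\pi\Big)^n\sum_{k\ge0}\frac{(-1)^{kn}}{(2k+1)^n}. \tag{3}
$$

Deleting the last entry of an alternating permutation also shows that $E_m\le mE_{m-1}$.

### A. The upper bound

**Theorem 1.** *For every state and every $j$,*

$$
|C|\le E_{n-1}\sqrt{\langle A_j^2\rangle-\langle A_j\rangle^2}\le E_{n-1}. \tag{4}
$$

Estimating Eq. 1 term by term loses the cancellations between partitions. We keep them by collecting the terms in an operator which obeys a Riccati equation.

*Proof.* Purify the state to a unit vector $\Omega$, and put

$$
P=|\Omega\rangle\langle\Omega|,\qquad Q=1-P,\qquad R=Q-P,
$$

$$
D_i=PA_iQ+QA_iP=\tfrac12(A_i-RA_iR).
$$

The operator $R$ is a reflection, so $\|R\|=1$ and $\|D_i\|\le1$. For $z$ near $0$ define

$$
V=e^{\sum_i z_iA_i}-1,\qquad W=V(1+PV)^{-1}=(1+VP)^{-1}V .
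$$

For a set $J$ of particles, let $W_J$ be the derivative $\prod_{j\in J}\partial_j\,W$ at $z=0$. Then $W_\emptyset=0$ and $W_{\{i\}}=A_i$.

We first express $C$ through $W$. Let $F=\langle1+V\rangle$. Since $(1+PV)\Omega=F\Omega$, we have $QW\Omega=Q(1+V)\Omega/F$. Therefore

$$
\langle\Omega|A_1QW|\Omega\rangle=\frac{\langle A_1(1+V)\rangle}{F}-\langle A_1\rangle=\partial_1\ln F-\langle A_1\rangle .
$$

Differentiation in $z_2,\dots,z_n$ gives

$$
C=\big\langle QA_1\Omega\,\big|\,W_{\{2,\dots,n\}}\Omega\big\rangle . \tag{5}
$$

Next we differentiate $W$. Its definition gives $(1+PV)^{-1}=1-PW$ and $(1+VP)^{-1}=1-WP$, and hence

$$
\partial_iW=(1-WP)(\partial_iV)(1-PW),
$$

$$
(1+V)(1-PW)=1+QW,\qquad(1-WP)(1+V)=1+WQ .
$$

The $A_i$ commute, so $\partial_iV=A_i(1+V)=(1+V)A_i$. The two orders give two expressions for the same derivative,

$$
\partial_iW=(1-WP)A_i(1+QW)=(1+WQ)A_i(1-PW).
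$$

Their average is

$$
\partial_iW=A_i+\tfrac12\,(A_iRW+WRA_i)-\tfrac12\,WD_iW . \tag{6}
$$

For non-empty $J$ and $i\notin J$, the Leibniz rule now yields

$$
W_{J\cup\{i\}}=\tfrac12\,(A_iRW_J+W_JRA_i)-\tfrac12\sum_{\emptyset\ne K\subsetneq J}W_{J\setminus K}\,D_i\,W_K . \tag{7}
$$

We claim that $\|W_J\|\le E_{|J|}$. This holds for $|J|=1$. If it holds for all sets of size at most $m$, then for $|J|=m$ Eqs. 7 and 2 give

$$
\|W_{J\cup\{i\}}\|\le E_m+\frac12\sum_{k=1}^{m-1}\binom mkE_{m-k}E_k=E_{m+1}.
$$

The claim follows by induction. Since $\|QA_1\Omega\|^2=\langle A_1^2\rangle-\langle A_1\rangle^2$, Eq. 5 proves Eq. 4 for $j=1$. The other values of $j$ follow from the symmetry of $C$. ∎

The proof uses only that the $A_i$ are commuting Hermitian contractions. Applied to multiplication operators, it bounds the joint cumulant of any bounded real random variables:

$$
|\kappa(X_1,\dots,X_n)|\le E_{n-1}\prod_i\|X_i\|_\infty .
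$$

For variables with values $0$ and $1$ the bound becomes $2^{-n}E_{n-1}$, by shift invariance. Table I compares Theorem 1 with the earlier bounds.

The grouping of terms in Eq. 7 was suggested by the $cd$-index of the Boolean lattice, whose coefficients sum to a zigzag number [12,13]. The operators $R$ and $D_i$ play the roles of the letters $c$ and $d$. Related expansions of classical cumulants in Boolean cumulants are given in Ref. [14].

### B. States which reach the bound

**Theorem 2.**

*(i) $M_n=E_{n-1}$ for every even $n$ and for $n=3$.*

*(ii) For even $n$, $|C|=E_{n-1}$ if and only if the string of outcomes equals $s$ or $-s$, each with probability $1/2$, for some $s\in\{\pm1\}^n$. The pure $n$-qubit states which attain the maximum are therefore exactly the GHZ states, up to single-qubit unitary transformations.*

*(iii) For odd $n\ge5$, $\;\big(1-\frac3{2n}\big)E_{n-1}\le M_n<E_{n-1}$.*

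We first show that a nearly maximal coefficient nearly determines the outcomes.

**Lemma.** *Let $n\ge4$, let all outcomes be $\pm1$, and write $|C|=(1-\epsilon)E_{n-1}$. Then there is a string $s$ such that the outcome lies outside $\{s,-s\}$ with probability at most $4n^2\epsilon$.*

*Proof.* Put $m_j=\langle A_j\rangle$. Equation 4 gives $1-m_j^2\ge(1-\epsilon)^2$, so $m_j^2\le2\epsilon$.

Put $d_j=\|D_nA_j\Omega\|\le1$. Apply Eq. 7 to $\Omega$, with $i=n$ and $J=\{2,\dots,n-1\}$. The term $K=\{j\}$ has norm at most $\frac12E_{n-3}d_j$. Estimating all other terms as before, we obtain from Eq. 5

$$
(1-\epsilon)E_{n-1}\le E_{n-1}-\tfrac12E_{n-3}\sum_{j=2}^{n-1}(1-d_j).
$$

The same holds with particles 1 and 2 exchanged. Adding the two inequalities and using $E_{n-1}\le(n-1)(n-2)E_{n-3}$ gives

$$
\sum_{j<n}(1-d_j)\le4(n-1)(n-2)\epsilon .
$$

Now $D_nA_j\Omega=c_j\Omega+m_jQA_n\Omega$, where $c_j=\langle A_nA_j\rangle-m_nm_j$ has modulus at most $1$. Hence

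$$
d_j^2\le|c_j|+m_j^2\le|\langle A_nA_j\rangle|+4\epsilon .
$$

Choose $s_n=1$, and choose signs $s_j$ with $s_j\langle A_nA_j\rangle\ge0$. The outcomes satisfy $a_j\ne s_ja_n$ with probability

$$
\tfrac12\big(1-|\langle A_nA_j\rangle|\big)\le1-d_j+2\epsilon .
$$

The sum of these probabilities over $j<n$ is at most $4n^2\epsilon$. ∎

*Proof of Theorem 2.* Consider the state proportional to $e^{h/2}|0\cdots0\rangle+e^{-h/2}|1\cdots1\rangle$. Its generating function for $\sigma_z$ measurements is $\cosh(h+\sum_i z_i)/\cosh h$, so

$$
C_z=\tanh^{(n-1)}(h). \tag{8}
$$

For even $n$ and $h=0$ this has modulus $E_{n-1}$, the known GHZ value [7,8]. For $n=3$ the GHZ state has $C_x=1=E_2$. Together with Theorem 1 this proves (i). The same calculation proves the "if" part of (ii), since changing the sign of an outcome changes only the sign of $C$.

Suppose conversely that $|C|=E_{n-1}$. By Eq. 4 every outcome has variance $1$, and is therefore a fair sign. For $n=2$ the condition reads $|\langle A_1A_2\rangle|=1$, and for $n\ge4$ the Lemma applies with $\epsilon=0$. In both cases the outcome is $s$ or $-s$ with equal probability. A pure qubit state with these statistics is $(|s\rangle+e^{i\theta}|{-s}\rangle)/\sqrt2$ in the eigenbases of the $A_i$. This proves (ii). For odd $n$ these statistics give $C=0$, so $M_n<E_{n-1}$ for odd $n\ge5$.

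For the lower bound in (iii) we use the partial fraction expansion

$$
\tanh^{(n-1)}(h)=(-1)^{n-1}(n-1)!\sum_{j\in\mathbb Z,\ j\text{ odd}}\big(h-\tfrac{i\pi j}2\big)^{-n}.
$$

Let $n\ge3$ be odd, and take $h=h_n=\frac\pi2\tan\frac\pi{2n}$. The numbers $h_n\pm i\pi/2$ have arguments $\pm(n-1)\pi/(2n)$. The terms $j=\pm1$ are therefore real and equal, each of modulus $(2/\pi)^n\cos^n\frac{\pi}{2n}$. Every other term has modulus at most $(2/\pi)^n|j|^{-n}$. For odd $n$ the sum in Eq. 3 is at most $1$, and so

$$
\frac{|\tanh^{(n-1)}(h_n)|}{E_{n-1}}\ge\cos^n\frac\pi{2n}-\sum_{j=3,5,\dots}j^{-n}
\ge1-\frac{\pi^2}{8n}-\frac2{3^n}\ge1-\frac3{2n}. \tag{9}
$$

By Eq. 8 this proves (iii). ∎

## III. MULTIPARTITE ENTANGLEMENT OF MIXED STATES

For even $n$, the equal mixture $\rho_c$ of $|0\cdots0\rangle$ and $|1\cdots1\rangle$ also has $|C_z|=E_{n-1}$. One coefficient therefore cannot certify entanglement of a mixed state, as noted for two particles in Ref. [6]. We now show that several coefficients can.

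### A. Fully separable states

Arrange the coefficients $C_{\alpha_1\dots\alpha_n}$ of an $n$-qubit state in a $3\times3^{n-1}$ matrix $\mathbf C$, with row index $\alpha_1$. Let $\|\mathbf C\|_{\rm tr}$ be the sum of its singular values, and let $\mathbf r$ be the Bloch vector of particle 1.

**Theorem 3.** *Every fully separable state satisfies*

$$
\|\mathbf C\|_{\rm tr}\le E_{n-1}\sqrt{1-|\mathbf r|^2}\le E_{n-1}. \tag{10}
$$

*Proof.* Write $\rho=\sum_\lambda p_\lambda\,\rho_1^\lambda\otimes\cdots\otimes\rho_n^\lambda$. Let $A_{i\alpha}$ be multiplication by ${\rm Tr}(\rho_i^\lambda\sigma_\alpha)$ on $L^2(p)$, and let $\Omega$ be the constant function $1$. These operators commute, reproduce all the averages in Eq. 1, and satisfy $\sum_\alpha A_{i\alpha}^2\le1$.

Give a finite family of operators $(X_a)$ the norm $\|\sum_aX_a^\dagger X_a\|^{1/2}$. This is the operator norm of the map $\psi\mapsto(X_a\psi)_a$. It therefore obeys the triangle inequality, and the norm of a product family $(X_aY_b)_{a,b}$ is at most the product of the two norms.

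The families $(A_{i\alpha})_\alpha$ and $\big(\frac12(A_{i\alpha}-RA_{i\alpha}R)\big)_\alpha$ have norm at most $1$. In each term of Eq. 7 the factors carry the indices of disjoint sets of particles. The induction in Theorem 1 thus applies to families. It shows that the operators $W_{\{2,\dots,n\}}^\beta$, indexed by $\beta=(\alpha_2,\dots,\alpha_n)$, form a family of norm at most $E_{n-1}$.

By Eq. 5, $\mathbf C_{\alpha\beta}=\langle u_\alpha|w_\beta\rangle$, with $u_\alpha=QA_{1\alpha}\Omega$ and $w_\beta=W^\beta_{\{2,\dots,n\}}\Omega$. Here

$$
\sum_\alpha\|u_\alpha\|^2\le1-|\mathbf r|^2,\qquad\sum_\beta\|w_\beta\|^2\le E_{n-1}^2 .
$$

The trace norm of a product is at most the product of the Hilbert-Schmidt norms, which gives Eq. 10. ∎

For even $n$, $\rho_c$ gives equality. The GHZ state has, besides $C_z$, a coefficient $\pm1$ for each string of $x$'s and $y$'s with an even number of $y$'s. Its three rows are orthogonal, so $\|\mathbf C\|_{\rm tr}=E_{n-1}+2^{n/2}$, which violates Eq. 10. The four-particle states in Table VI of Ref. [5] give $2\sqrt2>E_3$ and are detected as well.

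For $n=2$, Eq. 10 follows from known covariance criteria [15]. Ref. [16] gives a trace-norm test for ordinary, unconnected correlations.

### B. Biseparable states

A state is biseparable if it is a mixture of pure states each of which factorizes across some division of the particles. Otherwise it is genuinely entangled.

**Theorem 4.** *For even $n\ge4$, every biseparable $n$-qubit state satisfies*

$$
|C_z|+\frac{|C_x|}{(40n)^2}\le E_{n-1}. \tag{11}
$$

*The GHZ state violates this inequality, and $\rho_c$ gives equality.*

*Proof.* Write $|C_z|=(1-\epsilon)E_{n-1}$ and take $s$ from the Lemma. Let $\Pi$ project on the span of $|s\rangle$ and $|{-s}\rangle$, and put $\eta=1-\langle\Pi\rangle\le4n^2\epsilon$. It is enough to show that $|C_x|\le400\,\eta E_{n-1}$. For $\eta\ge1/400$ this follows from Theorem 1. We may therefore assume that $\delta=2\sqrt\eta<1/10$.

Let $X_S=\prod_{i\in S}\sigma_x^i$. For a non-empty proper subset $S$ we have $\Pi X_S\Pi=0$. Thus $X_S=(1-\Pi)X_S+\Pi X_S(1-\Pi)$, and the Cauchy-Schwarz inequality gives $|\langle X_S\rangle|\le\delta$.

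There are at most $k^n/k!$ partitions with $k$ blocks. For $k\ge2$ they contribute at most $k^{n-1}\delta^k$ to Eq. 1. By the exponential series and Eq. 3,

$$
k^{n-1}\le(n-1)!\,(2/\pi)^{n-1}e^{\pi k/2}\le5^kE_{n-1}.
$$

The partitions with $k\ge2$ therefore contribute at most $E_{n-1}\sum_{k\ge2}(5\delta)^k\le200\,\eta E_{n-1}$ in total.

The remaining term is $\langle\sigma_x^{\otimes n}\rangle$. This operator commutes with $\Pi$, so $|\langle\sigma_x^{\otimes n}\rangle|\le2|\gamma|+\eta$, where $\gamma={\rm Re}\langle s|\rho|{-s}\rangle$. The states $(|s\rangle\pm|{-s}\rangle)/\sqrt2$ have largest squared Schmidt coefficient $1/2$ across every division. Their fidelities $(1-\eta)/2\pm\gamma$ with a biseparable state are thus at most $1/2$. It follows that $|\gamma|\le\eta/2$, and hence $|C_x|\le202\,\eta E_{n-1}$.

Finally, the pair $(|C_z|,|C_x|)$ equals $(E_{n-1},1)$ for the GHZ state and $(E_{n-1},0)$ for $\rho_c$. ∎

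Two $n$-particle coefficients can thus certify genuine entanglement, with no assumption of purity and no other information about the state. This answers the question of Ref. [8] in the affirmative. Equation 11 tolerates very little noise. When the lower-order correlations are also available, the two-setting witnesses of Tóth and Gühne [17], which rest on the same fidelity bound, are preferable.

## IV. TELEPORTATION CHANNELS AND THEIR QUANTUM GATES

Let Alice and Bob hold $N\ge2$ qubits each. We call their pure state a *perfect channel* if both reduced states are maximally mixed. This is the standard condition for teleporting an arbitrary $N$-qubit state with certainty [1,4]. Let $T_N$ be the maximum modulus of the $2N$-particle coefficient over all perfect channels and all observables.

**Theorem 5.** *With $\left\{{N\atop k}\right\}$ the Stirling numbers of the second kind,*

$$
T_N\le b_N=\sum_{k=1}^N(k-1)!\left\{{N\atop k}\right\}. \tag{12}
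$$

*Moreover $T_2=1$, $\;T_N\ge E_N$ for odd $N$, and $T_N\ge(1-O(1/N))E_N$ for even $N$.*

It is known that $b_N\sim(N-1)!/(\ln2)^N$ [9]. With Eq. 3 the theorem gives

$$
\ln T_N=N\ln N+O(N),\qquad\text{whereas}\qquad\ln M_{2N}=2N\ln N+O(N).
$$

Perfect teleportation thus reduces the attainable correlation to its square root, up to an exponential factor. The value $1$ of Ref. [5] is the true maximum for four-particle channels, but it is exceeded already for six particles. The next two subsections prove the theorem.

### A. The limit set by perfect teleportation

The coefficient is multilinear and vanishes when an argument is the identity. We may therefore take the observables to be spin components, $X_1,\dots,X_N$ for Alice and $Y_1,\dots,Y_N$ for Bob. Write $X_S$ and $Y_S$ for their products over a set $S$.

For a perfect channel $\Psi$, the vectors $X_S\Psi$ are orthonormal, and so are the vectors $Y_S\Psi$. The matrix $G_{SS'}=\langle X_SY_{S'}\rangle$ therefore has operator norm at most $1$. Also, a block in Eq. 1 has zero average unless it contains particles of both parties.

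Let $v_k$ be the vector, indexed by $k$-tuples of subsets, which equals $1$ on the ordered partitions of $\{1,\dots,N\}$ into $k$ non-empty sets and $0$ elsewhere. Ordering the blocks in Eq. 1 gives

$$
C=\sum_{k=1}^N\frac{(-1)^{k-1}}k\,v_k^{\mathsf T}G^{\otimes k}v_k .
$$

Since $\|v_k\|^2=k!\left\{{N\atop k}\right\}$, Eq. 12 follows.

For $N=2$, put $\mu=\langle X_1X_2Y_1Y_2\rangle$. Then

$$
C=\mu-\langle X_1Y_1\rangle\langle X_2Y_2\rangle-\langle X_1Y_2\rangle\langle X_2Y_1\rangle .
$$

Two signs $u,v$ with $\langle uv\rangle=\mu$ satisfy $|\langle u\rangle-\langle v\rangle|\le\langle|u-v|\rangle=1-\mu$, so $-\langle u\rangle\langle v\rangle\le(1-\mu)^2/4$. Hence

$$
C\le\mu+\tfrac12(1-\mu)^2=\tfrac12(1+\mu^2)\le1 .
$$

Replacing $X_1$ by $-X_1$ gives $C\ge-1$. The channels of Refs. [3,5] have coefficients $\pm1$, so $T_2=1$.

### B. Channels with factorially large correlation

Pair Alice's $j$-th qubit with Bob's $j$-th qubit. Let $|\phi^+\rangle=(|00\rangle+|11\rangle)/\sqrt2$ and $|\psi^+\rangle=(|01\rangle+|10\rangle)/\sqrt2$. For $0\le q<1$ define

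$$
|\Psi_q\rangle=\frac1{\sqrt2}\Big[\,|00\rangle|\phi^+\rangle^{\otimes(N-1)}
+|11\rangle\Big(\sqrt q\,|\phi^+\rangle^{\otimes(N-1)}+i\sqrt{1-q}\,|\psi^+\rangle^{\otimes(N-1)}\Big)\Big]. \tag{13}
$$

For $N=2$ and $q=0$ this is the state in Eq. 28 of Ref. [5], up to a phase gate. In general it results when either party applies the unitary operator

$$
U_q=|0\rangle\langle0|\otimes1+|1\rangle\langle1|\otimes\big(\sqrt q+i\sqrt{1-q}\;\sigma_x^{\otimes(N-1)}\big) \tag{14}
$$

to one half of $|\phi^+\rangle^{\otimes N}$. It is therefore a perfect channel.

Measure $\sigma_z$ on every qubit. Alice's outcomes $x_1,\dots,x_N$ are independent fair signs. Bob's outcomes are $y_1=x_1$ and $y_j=wx_j$ for $j\ge2$, with a common sign $w$. If $x_1=1$ then $w=1$. If $x_1=-1$ then $w=1$ with probability $q$. The pair $(x_1,w)$ is independent of $x_2,\dots,x_N$. Consequently

$$
\langle w\rangle=q,\qquad\langle x_1w\rangle=1-q,\qquad\mathbb E[x_1\mid w]=\frac{w-q}{1+q}.
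$$

The state is genuinely entangled. Indeed, suppose that it factorizes. The qubits with outcomes $x_1$ and $y_1$ must lie in the same factor. If one or both qubits of another pair $j$ lay in the other factor, then $\langle x_1x_jy_j\rangle$ would vanish. But this average equals $1-q$, so the other factor is empty.

To compute $C_z$, note that a block containing exactly one of $x_j,y_j$, with $j\ge2$, has zero average. Only partitions which keep these pairs together contribute to Eq. 1. Thus $C_z$ is the joint cumulant of $x_1$, $x_1$ and $N-1$ copies of $w$. Equivalently, it is the $(N-1)$-th derivative at $t=0$ of the variance of $x_1$ in the distribution reweighted by $e^{tw}$.

Put $q=\tanh h$. In the reweighted distribution the mean of $w$ is $\tau=\tanh(h+t)$, and $\mathbb E[x_1\mid w]$ is unchanged. Since $\tau'=1-\tau^2$, the variance is

$$
1-\frac{(\tau-q)^2}{(1+q)^2}=\frac{\tau'+2q\tau}{(1+q)^2}+\text{constant}.
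$$

It follows that

$$
C_z=\frac{\tanh^{(N)}(h)+2q\tanh^{(N-1)}(h)}{(1+q)^2}. \tag{15}
$$

For odd $N$ take $q=0$. Then $|C_z|=E_N$, which is $2$, $16$ and $272$ for channels of 6, 10 and 14 particles.

For even $N$ take $h=h_{N+1}$, so that $q=O(1/N)$. Equation 9 gives $|\tanh^{(N)}(h)|\ge(1-O(1/N))E_N$. Theorem 1 and Eq. 8 give $|\tanh^{(N-1)}(h)|\le E_{N-1}\le E_N$. Hence $|C_z|\ge(1-O(1/N))E_N$. This completes the proof of Theorem 5. ∎

### C. Quantum gates and direct teleportation

The $N$ Bell pairs require $N$ Hadamard gates and $N$ C-NOT gates. The operator $U_0$ consists of a phase gate on qubit 1 and C-NOT gates from qubit 1 to each of the others.

For general $q$, let $L$ be the product of the C-NOT gates from qubit 2 to qubits $3,\dots,N$. Conjugation by $L$ turns $\sigma_x$ on qubit 2 into $\sigma_x^{\otimes(N-1)}$. Thus $U_q=L\Lambda L$, where $\Lambda$ applies $\sqrt q+i\sqrt{1-q}\,\sigma_x$ to qubit 2 under the control of qubit 1.

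The protocol is the standard one [1,4]. Let $\sigma$ run over the $4^N$ tensor products of $1,\sigma_x,\sigma_y,\sigma_z$. Alice measures her input qubits together with her half of the channel in the orthonormal basis $|\Psi_q^\sigma\rangle=(\sigma\otimes U_q)|\phi^+\rangle^{\otimes N}$. For any input state $|\chi\rangle$,

$$
|\chi\rangle\otimes|\Psi_q\rangle=2^{-N}\sum_\sigma|\Psi^\sigma_q\rangle\otimes\sigma|\chi\rangle . \tag{16}
$$

This is the usual identity for $N$ Bell pairs, with $U_q$ applied to Alice's half of the channel. Bob recovers $|\chi\rangle$ by single-qubit Pauli gates, and no controller is needed. Every state of the projection basis is genuinely entangled and has the same $|C_z|$ as the channel.

The channel $\Psi_0$ also tolerates loss of particles. A C-NOT gate from Bob's first qubit to his $j$-th qubit leaves pair $j$ in the state $|\phi^+\rangle$. If particles are lost from $k$ of the pairs $2,\dots,N$, then $N-1-k$ qubits can still be teleported exactly.

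## V. CONCLUSION

We have shown that the proper scale for the $n$-particle correlation coefficient is the zigzag number $E_{n-1}$. For even $n$, the ratio $|C|/E_{n-1}$, maximized over observables, is at most $1$, vanishes on product states, and equals $1$ on pure qubit states exactly when they are GHZ states. The same bound leads to entanglement tests for mixed states. For perfect $N$-qubit teleportation the largest coefficient is $N!\,e^{O(N)}$, and explicit channels of this order need only $O(N)$ gates.

Two quantities are not determined exactly here. For odd $n\ge5$, $M_n$ is known to within the factor $1-3/(2n)$. For teleportation channels, $(T_N/N!)^{1/N}$ lies asymptotically between $2/\pi$ and $1/\ln2$.

**Table I.** Upper bounds on $|C|$ for outcomes $\pm1$.

| Bound | Assumption | $n=4$ | $n=6$ | $n=8$ | Rate $r$ |
|---|---|---|---|---|---|
| Ref. [9] | none | 26 | 1082 | 94586 | 0.693 |
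| Ref. [9] | zero means | 4 | 56 | 1730 | 1.146 |
| Ref. [9] | symmetric distribution | 4 | 46 | 1114 | 1.317 |
| Theorem 1 (attained) | none | 2 | 16 | 272 | $\pi/2$ |
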